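\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Keyfitz--Kranzer in two dimensions]{Convergence and non-convergence
of the upwind scheme and of vanishing viscosity for the Keyfitz--Kranzer
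system in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fully discrete upwind (Godunov) scheme and the vanishing
viscosity method for a symmetric Keyfitz--Kranzer system in two space
dimensions. Both methods converge to the entropy solution for large data
with values in an acute cone, provided that the direction $u_0/|u_0|$ has
finite quadratic variation along lines. This covers directions of class
$BV$ and of class $C^{1/2}$. The exponent $1/2$ is sharp. We construct
fixed initial data, arbitrarily close to a constant state, whose modulus is
a step function and whose direction is $C^\alpha$ for every $\alpha<1/2$,
for which neither method converges, even weakly. The entropy solution of
this problem is unique and has no shocks. Nevertheless, along a sequence of
mesh sizes or viscosities the approximations oscillate persistently and
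their weak limits are not weak solutions. The viscous approximations also
dissipate energy anomalously.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about the approximation of the Cauchy problem
\begin{equation}\label{eq:system}
\begin{cases}
u_t+\left(u\phi(\abs{u})\right)_x+u_y=0, & (x,y)\in\R^2,\ t>0,\\
u(0,x,y)=u_0(x,y),
\end{cases}
\end{equation}
where $u$ takes values in $\R^n$ and $\phi$ is a non-decreasing function,
for instance $\phi(r)=r^2$. The assumptions are listed in
Section~\ref{sec:math}. This is the case $\mathbf g=(\phi,1)$ of the
multi-dimensional Keyfitz--Kranzer system
\begin{equation}\label{eq:general}
u_t+\operatorname{div}\left(u\otimes \mathbf g(\abs u)\right)=0,
\end{equation}
whose one-dimensional version comes from elasticity \cite{KK}. The term
$u_y$ disappears in a moving frame. After a rotation, the system
$u_t+(u\phi(\abs u))_x+(u\phi(\abs u))_y=0$ is therefore of the same type.

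Set $f(r)=r\phi(r)$. The Jacobian of $u\phi(\abs u)$ is symmetric, with
eigenvalues $f'(\abs u)$ and $\phi(\abs u)$. Thus \eqref{eq:system} is
symmetric hyperbolic. Formally, the modulus of $u$ obeys a scalar law and
the direction of $u$ is transported. This leads to the following notion of
solution.

\begin{definition}\label{def:entropy}
A bounded distributional solution $u$ of \eqref{eq:system} is an entropy
solution if $\abs u$ is the Kru\v{z}kov solution $\bar r$ of
\begin{equation}\label{eq:scalar}
\bar r_t+f(\bar r)_x+\bar r_y=0,\qquad \bar r(0,\cdot)=\abs{u_0}.
\end{equation}
\end{definition}

The same definition is used for \eqref{eq:general}, which is one of the
very few multi-dimensional systems with a well-posedness theory for
discontinuous data.

\begin{theorem}[\cite{Fr,Panov} and \cite{AD,ABD}]
Let $\mathbf g$ be $C^2$ and $u_0$ bounded. If the space dimension is one,
or if $\abs{u_0}\in BV_\loc$, then \eqref{eq:general} has exactly one
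entropy solution.
\end{theorem}

For \eqref{eq:system} the one-dimensional result applies on almost every
plane $y-t=\mathrm{const}$, so the entropy solution is unique for all
bounded data. We ask whether the two standard approximations find it. The
first is the vanishing viscosity method,
\begin{equation}\tag{V}\label{eq:V}
u^\eps_t+\left(u^\eps\phi(\abs{u^\eps})\right)_x+u^\eps_y=\eps\Delta u^\eps,
\qquad u^\eps(0,\cdot)=u_0 .
\end{equation}
The second is the upwind scheme with $\Delta x=\Delta y=\eps$ and
$\Delta t=\lambda\eps$,
\begin{equation}\tag{S}\label{eq:S}
u^{m+1}_{ij}=u^m_{ij}
-\lambda\left(u^m_{ij}\phi(|u^m_{ij}|)-u^m_{i-1,j}\phi(|u^m_{i-1,j}|)\right)
-\lambda\left(u^m_{ij}-u^m_{i,j-1}\right).
\end{equation}
Here $u^0_{ij}$ is the average of $u_0$ over the cell
$((i-1)\eps,i\eps]\times((j-1)\eps,j\eps]$, and $u^\eps$ denotes the
associated piecewise constant function. All wave speeds along the axes are
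non-negative, so \eqref{eq:S} is Godunov's scheme.

In one dimension, Koley and Risebro \cite{KR} proved that the
semi-discrete upwind scheme converges along a subsequence to a weak
solution, for data in a cone whose direction has bounded variation. They
left the fully discrete case open. They obtained the entropy solution from
modified schemes which treat $\abs u$ as a separate unknown. In several
dimensions, Barthwal and Sahu \cite{BS} obtain weak solutions of a related
class of systems from a rank-one viscosity that also decouples the modulus.
The difficulty with \eqref{eq:V} and \eqref{eq:S} is that they do not
decouple: averaging two vectors with different directions loses modulus.
For states with opposite directions this is known to affect numerical
solutions already in one dimension \cite{FP}. We exclude such states by a
cone condition, as in \cite{KR}.

The question is part of a general one. For strictly hyperbolic systems in
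one dimension with small $BV$ data, vanishing viscosity converges
\cite{BB}. In several dimensions, the computations of Fjordholm, K\"appeli,
Mishra and Tadmor \cite{FKMT} suggest that standard schemes do not
converge, and that they generate non-atomic Young measures from ordinary
data. For \eqref{eq:general}, Bressan \cite{Br} showed that the inviscid
problem can be ill-posed if $\abs{u_0}\notin BV_\loc$, and De Lellis
\cite{DL} showed that the $BV$ norm can blow up. These two results do not
concern \eqref{eq:V} or \eqref{eq:S}. Anomalous dissipation and lack of
selection are known for passive scalars driven by a prescribed rough
velocity \cite{DEIJ,CCS}. In our example the velocity of the exact solution
is that of a planar rarefaction wave, and the approximations create the
mixing themselves.

We determine the critical regularity of the direction for both methods. The
paper has four parts.
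\begin{enumerate}
\item Section~\ref{sec:math} contains the assumptions and two standard
estimates.

\item In Section~\ref{sec:conv} we prove that \eqref{eq:V} and \eqref{eq:S}
converge strongly to the entropy solution if the direction of $u_0$ has
finite quadratic variation in $x$ (Theorem~\ref{thm:conv}). The modulus is
only required to be bounded, and it may vanish.

\item In Section~\ref{sec:paths} we represent the primitives of the
approximations by random paths. This allows us to treat \eqref{eq:V} and
\eqref{eq:S} together.

\item In Section~\ref{sec:non} we prove the main result,
Theorem~\ref{thm:main}. There are data close to a constant, with
$\abs{u_0}$ a step function and direction in $C^\alpha$ for all
$\alpha<1/2$, for which \eqref{eq:V} and \eqref{eq:S} have no weak limit.
Along one sequence $\eps_j\to0$, no subsequence converges strongly and no
weak limit point is a weak solution.
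\end{enumerate}

Here is the heuristic reason for the exponent $1/2$. A loss $d$ of modulus
slows the flow and displaces the direction field by a distance of order
$d$. If this displacement varies in $y$ on the scale $\sqrt\eps$, then
transverse diffusion averages directions that differ by $d^\alpha$. This
causes a new loss of order $d^{2\alpha}$, which is much larger than $d$
when $\alpha<1/2$. The main task is to show that the variation in $y$
survives arbitrarily many rounds of this feedback.

Several of our tools are borrowed. Mass coordinates are used as in
\cite{Wagner,Fr}. The Markov chain attached to the upwind scheme is that of
\cite{DLag}, and the link between dissipation and the spreading of backward
paths is in the spirit of \cite{DE}. Step~3 in the proof of
Lemma~\ref{lem:amp} is a version of the Modica--Mortola inequality
\cite{MM}.

\section{Mathematical framework}\label{sec:math}
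We use the following assumptions. The last one is needed only for the
counterexample.
\begin{enumerate}[label=\textbf{A}.\arabic*]
\item\label{A1} $\phi\in C^2([0,\infty))$, $\phi\ge0$ and $\phi'\ge0$.
\item\label{A2} $\abs{u_0}\le M$, and $\lambda>0$ is fixed with
$\lambda\,(1+\max_{[0,M]}f')<1$.
\item\label{A3} $u_0=\abs{u_0}\theta_0$, where $\theta_0$ is a measurable
field of unit vectors, any two of whose values have scalar product at least
$c_0>0$.
\item\label{A4} $\phi'>0$ and $f''>0$ on $(0,M]$.
\end{enumerate}
The \emph{quadratic variation} of a function $\theta$ on an interval is the
supremum of $\sum\abs{\theta(x_{i+1})-\theta(x_i)}^2$ over all finite
increasing sequences in that interval. On a bounded interval it is finite
if $\theta$ is $BV$ or $C^{1/2}$.

All statements below refer to both \eqref{eq:V} and \eqref{eq:S}. Write
$r=\abs{u^\eps}$ and $b=\phi(r)$. If the coefficient $b$ is frozen, either
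method becomes a linear scalar problem. Let $\CS^\eps h$ be its solution
with data $h$, so that $u^\eps=\CS^\eps u_0$ componentwise. Let
$\bar r^\eps$ be the approximation of \eqref{eq:scalar} by the same method.

\begin{lemma}\label{lem:comp}
Assume \ref{A1}--\ref{A3}. Then $\CS^\eps$ preserves order and mass,
\begin{equation}\label{eq:comp}
r\le\bar r^\eps\le M,\qquad r\le R:=\CS^\eps\abs{u_0}\le M/c_0,
\end{equation}
and $\bar r^\eps\to\bar r$ in $L^1_\loc$.
\end{lemma}
\begin{proof}
As long as $r\le M$, the coefficients in \eqref{eq:S} are non-negative,
because $\phi\le f'$. By the triangle inequality for \eqref{eq:S}, and by
Kato's inequality for \eqref{eq:V}, $r$ is a subsolution of the scalar
method. That method is monotone, so $r\le\bar r^\eps\le M$. The other
bounds follow by applying $\CS^\eps$ to $u_0\cdot\xi\le\abs{u_0}$, where
$\abs\xi=1$, and to $c_0\abs{u_0}\le u_0\cdot\xi$, where $\xi$ is a value
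of $\theta_0$. The convergence of $\bar r^\eps$ is classical
\cite{Kr,CM}.
\end{proof}

\begin{lemma}\label{lem:speed}
Let $u^\eps$ and $\tilde u^\eps$ have data that are bounded by $M$ and
agree outside a set $F\subset\R^2$. Then
\[
\abs{u^\eps-\tilde u^\eps}(t,x,y)\le C\norm{u_0-\tilde u_0}_{\infty}
\exp\Bigl(\frac{Ct-\dist((x,y),F)}{\eps}\Bigr).
\]
\end{lemma}
\begin{proof}
Scale to $\eps=1$, and measure the difference in the supremum norm with
weight $\exp\min\{\dist(\cdot,F),L\}$. The flux is Lipschitz on
$\{\abs u\le M\}$. Hence this norm grows at most by a fixed factor in each
step of \eqref{eq:S}. By Duhamel's formula the same holds for \eqref{eq:V}
on each time interval of a small fixed length. Let $L\to\infty$.
\end{proof}

\section{Convergence for directions of finite quadratic variation}
\label{sec:conv}
Assume \ref{A1}--\ref{A3}, and for the moment let $u_0$ have compact
support. In this section $y$ stands for the moving coordinate $y-t$. Put
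\[
r_0=\abs{u_0},\qquad z(t,x,y)=\int_{-\infty}^x\bar r(t,x',y)\,dx',
\qquad z_0=z(0,\cdot).
\]
For a.e.\ $y$ we have $z_x=\bar r$ and $z_t=-f(\bar r)$.

If $h$ is bounded, then $\CS^\eps(r_0h)$ is bounded by
$M\norm h_\infty/c_0$, and its $L^1(\R^2)$ norm is at most
$\norm{r_0h}_{L^1}$. Since $L^1$ is separable, every sequence $\eps\to0$
has a subsequence along which the weak-$*$ limit
\[
\CP h=\lim\CS^\eps(r_0h)
\]
exists for all bounded $h$. The map $\CP$ is linear and positive. Part (b)
of the next lemma says that mass can lag behind the exact flow, but cannot
overtake it.

\begin{lemma}\label{lem:lag}
Let $h$ be bounded.
\begin{enumerate}[label=(\alph*)]
\item $\int\CP h\,dx=\int r_0h\,dx$ for a.e.\ $(t,y)$, and
$\CP(\chi h)=\chi\CP h$ for bounded $\chi=\chi(y)$.
\item If $r_0h\ge0$ a.e.\ on $\{z_0>c\}$, then $\CP h\ge0$ a.e.\ on
$\{z>c\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
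Let first $h\ge0$, and let $F$ be a weak-$*$ limit point of
$b\,\CS^\eps(r_0h)$. Lemma~\ref{lem:comp} and $\phi'\ge0$ give
\[
(\CP h)_t+F_x=0,\qquad \CP h|_{t=0}=r_0h,\qquad 0\le F\le\phi(\bar r)\,\CP h .
\]
No $y$-derivative occurs, so this holds for a.e.\ fixed $y$. The first
claim in (a) follows. If $\chi$ is an indicator function, it shows that
$\CP(\chi h)$ vanishes where $\chi=0$, and that $\CP((1-\chi)h)$ vanishes
where $\chi=1$. This is the second claim for such $\chi$. Linearity and
uniform approximation give (a) in general.

Let $\psi$ be smooth and non-decreasing, with $\psi(s)=0$ exactly when
$s\le c$. The test function $\psi(z)$ is Lipschitz in $(t,x)$, and
\[
\frac d{dt}\int\psi(z)\,\CP h\,dx
=\int\psi'(z)\,\bar r\,\bigl(F-\phi(\bar r)\CP h\bigr)\,dx\le0 .
\]
So if $r_0h=0$ on $\{z_0>c\}$, then $\CP h=0$ on $\{z>c\}$. To obtain (b),
apply this to the negative part of $h$.
\end{proof}

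\begin{theorem}\label{thm:conv}
Assume \ref{A1}--\ref{A3}. Suppose that, for a.e.\ $y$, the function
$\theta_0(\cdot,y)$ has finite quadratic variation on bounded intervals.
Then the solutions of \eqref{eq:V} and of \eqref{eq:S} converge in
$L^1_\loc([0,\infty)\times\R^2)$ to the entropy solution of
\eqref{eq:system}.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:speed} we may assume that $u_0$ has compact support. Pass
to a subsequence as above. Then $u^\eps$ converges weak-$*$ to
$u=\CP\theta_0$, and $\abs u\le\bar r$.

Functions of finite quadratic variation have one-sided limits. So for a.e.\
$y$ we can write $u_0=r_0\,\theta(z_0,y)$, where $\theta(\cdot,y)$ is a
left-continuous field of unit vectors that has finite quadratic variation
on $\R$ and satisfies the bound in \ref{A3}. It is the left tangent of the
curve $x\mapsto\int_{-\infty}^xu_0$ in the arclength parametrization,
extended by constants. Thus it is jointly measurable, and so is its
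quadratic variation $v(s,y)$ on $(-\infty,s]$. We suppress $y$ and set
$\omega=\exp(-v/2c_0)>0$. For $c<s$,
\[
-\log\bigl(\theta(c)\cdot\theta(s)\bigr)
\le\frac{1-\theta(c)\cdot\theta(s)}{c_0}
=\frac{\abs{\theta(s)-\theta(c)}^2}{2c_0}\le\frac{v(s)-v(c)}{2c_0}.
\]
In other words, $\omega(c)\,\theta(c)\cdot\theta(s)\ge\omega(s)$.

Apply Lemma~\ref{lem:lag} to
$h=\omega(c)\theta(c)\cdot\theta_0-\omega(z_0)$ for every rational $c$. We
get $\omega(c)\theta(c)\cdot u\ge\CP(\omega(z_0))$ a.e.\ on $\{z>c\}$. Let
$c$ increase to $z(t,x,y)$, and integrate in $x$:
\[
\int\omega(z-)\,\theta(z)\cdot u\,dx\ge\int\CP(\omega(z_0))\,dx
=\int\omega(z_0)r_0\,dx=\int\omega(z-)\,\bar r\,dx .
\]
Since $\abs u\le\bar r$ and $\omega(z-)>0$, this forces
$u=\bar r\,\theta(z)$.

If $\Gamma$ is a primitive of $\theta$, then $u=\Gamma(z)_x$ and
$u\phi(\abs u)=-\Gamma(z)_t$. Hence $u$ is the entropy solution. Finally,
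\[
\abs{u^\eps-u}^2\le(\bar r^\eps)^2-2u^\eps\cdot u+\bar r^2,
\]
and the right-hand side tends weakly to zero. The limit does not depend on
the subsequence, so the whole family converges.
\end{proof}

\section{Primitives and backward paths}\label{sec:paths}
From now on we assume \ref{A1}, \ref{A2} and \ref{A4}. We take $n=2$ and
$t\le1$, and write $u$ for $u^\eps$. Fix $0<r_-<r_+\le M$, and let
$r_0(x)=r_\pm$ for $\pm x>0$. The corresponding solution $\bar r$ is a
centered rarefaction wave. It is the $x$-derivative of
\[
z(t,x)=\max_{r_-\le\varrho\le r_+}l_\varrho(t,x),\qquad
l_\varrho=\varrho x-f(\varrho)t .
\]
We call $z(t,x)$ the \emph{label} of $(t,x)$, and we often specify a point
by $(t,z,y)$ instead of $(t,x,y)$.

Every point lies on a straight characteristic on which $\bar r=\varrho$ and
$z=l_\varrho$. Along it, $z$ grows at the rate
$\kappa(\varrho)=\varrho^2\phi'(\varrho)$, and $\kappa'=\varrho f''>0$.
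After multiplying $u$ by a constant and changing $\phi$ accordingly, we may
assume that
\[
\kappa(r_-)<1<\kappa(r_+).
\]
Thus the rays on which $z/t$ is a constant close to $1$ are characteristics
inside the fan. The positive constants $c$ and $C$ depend only on $\phi$,
$r_\pm$, $M$ and $\lambda$.

We replace $y$ by the variable $(y-t)/\sqrt\eps$, and call it $y$ again.
The data are
\begin{equation}\label{eq:data}
u_0=r_0(x)\,(\cos\vartheta,\sin\vartheta),\qquad
\vartheta=\vartheta(z(0,x),y),
\end{equation}
where $\vartheta$ is continuous, $\abs\vartheta\le1/4$, and $\vartheta=0$
unless $0\le z\le1$. Put
\[
\Gamma_\vartheta(z,y)=\int_0^z(\cos\vartheta,\sin\vartheta)\,dz',\qquad
\Phi_\vartheta(z,y)=\int_0^z(1-\cos\vartheta)\,dz' .
\]

For \eqref{eq:V} let $\CL_0=\partial_t-\eps\partial_x^2-\partial_y^2$. For
\eqref{eq:S} let
\[
(\CL_0\psi)^{m+1}_{ij}
=\bigl(\psi^{m+1}_{ij}-(1-\lambda)\psi^m_{ij}-\lambda\psi^m_{i,j-1}\bigr)/\Delta t .
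\]
In both cases set $\CL\psi=\CL_0\psi+b\psi_x$. For \eqref{eq:S} we use
these conventions:
\begin{itemize}
\item Primitives are defined at the nodes $x=i\eps$. They are linear in $x$
between nodes, and constant in $y$ on each row of cells.
\item Terms such as $b\psi_x$ are evaluated at level $m$, in the cell to
the left of the node.
\item Times are rounded down to multiples of $\Delta t$, and time integrals
are the corresponding sums.
\end{itemize}
The operator $\CL_0\psi+f(\psi_x)$ obeys the comparison principle among
functions with $0\le\psi_x\le M$.

To a point $(t,x,y)$ we attach a Markov process $(X_s,Y_s)$, which starts
from $(x,y)$ at $s=t$ and runs backward to $s=0$. For \eqref{eq:V} it has
generator $-b\partial_x+\eps\partial_x^2+\partial_y^2$, and we put
$\eta=Y_0$. For \eqref{eq:S} it first jumps to one of the two nearest
nodes, with mean $x$. In each time step it then moves one node to the left
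with probability $\lambda b$, moves one row down with probability
$\lambda$, and otherwise stays. In this case $\eta$ is uniformly
distributed in the final row. Martingales and stopping times always refer
to the backward direction. Put
\[
\zeta=z(0,X_0),\qquad S=\zeta-z(t,x).
\]

By Dynkin's formula, $\psi(s,X_s,Y_s)+\int_s^t\CL\psi$ is a martingale,
where the integral is taken along the path. If $\psi_0(z,y)$ is Lipschitz
in $z$, then
\begin{equation}\label{eq:rep}
\psi=\E\,\psi_0(\zeta,\eta)\quad\text{satisfies}\quad
\CL\psi=0,\qquad\psi_x=\CS^\eps(r_0\,\partial_z\psi_0).
\end{equation}

The process $Y$ is a Brownian motion, or a centered Bernoulli walk with
steps of size at most $\sqrt\eps$. Its law depends neither on $x$ nor on
the solution. We shall use the following standard facts:
\begin{itemize}
\item $\int\Prob(\eta\in F)\,dy$ is the measure of $F$.
\item For some constant $C_0$ and all $\gamma,y_*$, the process
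$e^{C_0\gamma^2s}\cosh\gamma(Y_s-y_*)$ is a supermartingale. Hence $Y$ has
Gaussian tails, and $\Prob(\abs{\eta-y}\ge h)\le2e^{-ch^2/t}$ for
$h\ge2\sqrt\eps$.
\item Solutions of $\CL_0\psi=0$ that do not depend on $x$ conserve
$\int\psi\,dy$ and satisfy
$\norm{\psi(t)}_\infty\le C(t-s)^{-1/2}\norm{\psi(s)}_{L^1}$.
\end{itemize}

Let $z^\eps(t,x)$ solve $\CL_0z^\eps+f(z^\eps_x)=0$ with data $z(0,\cdot)$.
Then $z^\eps_x=\bar r^\eps\in[r_-,r_+]$. Define
\[
Z=\E\zeta,\qquad\Psi=\E\,\Gamma_\vartheta(\zeta,\eta),\qquad
D=Z-z^\eps,\qquad V=\Psi_1-z^\eps .
\]
By \eqref{eq:rep}, $Z_x=R$ and $\Psi_x=u$. The function $D$ is the mean
displacement of mass. By \eqref{eq:comp}, the two losses of modulus
\[
\rho=\bar r^\eps-r,\qquad e=R-r
\]
are non-negative. We have
\begin{equation}\label{eq:DV}
D_x=e-\rho,\qquad D=V+\E\,\Phi_\vartheta(\zeta,\eta).
\end{equation}

\begin{lemma}\label{lem:char}
We have $0\le z^\eps-z\le C\sqrt\eps$. The function $V$ is non-positive and
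non-increasing in $x$. If $\hat x$ is a characteristic of $\bar r$ and
$t_0\le t$, then
\begin{equation}\label{eq:char}
V(t,\hat x(t),y)\le\E\,V(t_0,\hat x(t_0),Y_{t_0})+C\sqrt\eps .
\end{equation}
\end{lemma}
\begin{proof}
Since $0\le u_1\le r\le\bar r^\eps$, we have $V_x\le0$ and
\[
\CL_0\Psi_1+f(\partial_x\Psi_1)=u_1\bigl(\phi(u_1)-\phi(r)\bigr)\le0 .
\]
Comparison gives $\Psi_1\le z^\eps$ and $l_\varrho\le z^\eps$.

Let $\psi$ be $\Psi_1$ or $z^\eps$, and let $\varrho$ be the value of
$\bar r$ on $\hat x$. As $f$ is convex,
$(\CL_0+f'(\varrho)\partial_x)(\psi-l_\varrho)\le0$. Apply Dynkin's formula
with $b$ replaced by the constant $f'(\varrho)$. At time $t_0$ the
$x$-component of that process has mean $\hat x(t_0)$ and variance at most
$C\eps$. Since $\psi$ is Lipschitz in $x$, and $z=l_\varrho$ on $\hat x$,
we obtain \eqref{eq:char} for $\psi-z$ in place of $V$. The choice
$\psi=z^\eps$, $t_0=0$ gives $z^\eps-z\le C\sqrt\eps$. The choice
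$\psi=\Psi_1$ then gives \eqref{eq:char}.
\end{proof}

\begin{lemma}\label{lem:path}
\begin{enumerate}[label=(\alph*)]
\item We have $c\rho\le\CL D\le C\rho$ and $D\ge0$. With
$A_s=\int_s^t\CL D\in[0,Ct]$,
\[
z(s,X_s)-z(t,x)=A_s+\Xi_s,\qquad\E\sup_s\Xi_s^2\le C\eps .
\]
For every stopping time $\tau$ we have
$\E(A_0-A_\tau)=\E D(\tau,X_\tau,Y_\tau)$. In particular, $\E A_0=D$ and
$\E\abs S\le D+C\sqrt\eps$.
\item Let $\psi\ge0$ and $\CL\psi\ge0$. If $\psi\le L$ along the path
before the stopping time $\tau$, then $\E(\int_\tau^t\CL\psi)^2\le2L^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\CL D=-\CL z^\eps=\bar r^\eps(\phi(\bar r^\eps)-\phi(r))$. This is
comparable to $\rho$, by \ref{A4} and $\bar r^\eps\ge r_-$. Also $D=0$ at
$t=0$. Apply Dynkin's formula to $D$ and to $z^\eps$. The latter is
Lipschitz in $x$ and independent of $y$, so its martingale part has
variance at most $C\eps$. Doob's inequality and Lemma~\ref{lem:char} give
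(a).

Part (b) is Khasminskii's argument. The square is at most
$2\int_\tau^t\CL\psi(s)\bigl(\int_\tau^s\CL\psi\bigr)\,ds$. Given the path
from $t$ to $s$, the inner integral has expectation at most
$\psi(s,X_s,Y_s)\le L$.
\end{proof}

The last lemma of this section bounds transverse gradients by the loss
$\rho$. Put $r_*=r_-/2$ and $\pi(u)=u/\max\{\abs u,r_*\}$. Note that
\begin{equation}\label{eq:pi}
\abs{\bar r^\eps\pi(u)-u}\le2\rho .
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $\chi\ge0$ be $C^2$ with compact support in $t>0$. Then
\[
\iiint\chi\abs{\partial_y\pi(u)}^2\le
C\bigl(\norm{\chi_t}_\infty+\norm{\chi_x}_\infty
+\eps\norm{\chi_{xx}}_\infty+\norm{\chi_{yy}}_\infty\bigr)
\iiint_{\operatorname{supp}\chi}\rho .
\]
For \eqref{eq:S}, $\chi$ is sampled on the grid, $\partial_y$ is the
difference quotient between adjacent rows, and the support is enlarged by
two cells.
\end{lemma}
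\begin{proof}
Let $H'(s)=\min\{s/r_*,1\}$ and $G'=H'f'$, with $H(s)=s$ and $G(s)=f(s)$
for $s\ge r_*$. The function $u\mapsto H(\abs u)$ is convex, and its
gradient $\pi$ is $1/r_*$-Lipschitz. We claim that
\begin{equation}\label{eq:cell}
\CL_0H(r)+G(r)_x\le-c\abs{\partial_y\pi(u)}^2 .
\end{equation}
For \eqref{eq:V}, multiply by $\pi(u)$ and use
$u_y\cdot\pi(u)_y\ge r_*\abs{\pi(u)_y}^2$.

For \eqref{eq:S}, put $\gamma=1-\lambda(1+\max f')>0$ and write
\[
u^{m+1}_{ij}=(1-\lambda-\gamma)\tilde u+\gamma u^m_{ij}+\lambda u^m_{i,j-1}.
\]
Here $\tilde u$ is the result of a one-dimensional upwind step with ratio
$\lambda'=1/\max f'$. Hence
$\abs{\tilde u}\le r_{ij}-\lambda'(f(r_{ij})-f(r_{i-1,j}))$. Since $H$ is
non-decreasing, the cell entropy inequality for the scalar upwind scheme
gives
\[
H(\abs{\tilde u})\le H(r_{ij})-\lambda'\bigl(G(r_{ij})-G(r_{i-1,j})\bigr).
\]
Now apply Jensen's inequality to $u^{m+1}_{ij}$. For a convex function with
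Lipschitz gradient $\pi$, the defect in this inequality is at least
$c\,|\pi(u^m_{ij})-\pi(u^m_{i,j-1})|^2$. The rows have width $\sqrt\eps$,
so \eqref{eq:cell} follows.

Subtract \eqref{eq:cell} from $\CL_0\bar r^\eps+f(\bar r^\eps)_x=0$,
multiply by $\chi$, and integrate or sum by parts. The lemma follows
because $\abs{\bar r^\eps-H(r)}+\abs{f(\bar r^\eps)-G(r)}\le C\rho$.
\end{proof}

\section{Non-convergence below the exponent $1/2$}\label{sec:non}
The angle $\vartheta$ will oscillate in a sequence of thin slabs that
accumulate at $z=0$. The slabs cross the fan one after another, the finest
first. We disturb one fine slab on narrow strips in $y$. We then show that
the disturbance stays close to these strips, and that this confinement
forces each coarser slab to amplify it.

\subsection{The initial data}
For $k\ge k_0$, where $k_0$ is large, let
\[
\ell_k=\frac1{k!},\qquad\delta_k=10^{-k},\qquad
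d_k=\prod_{i<k}\ell_i^{1/8},\qquad w_k=\ell_kd_k,\qquad\nu_k=\ell_k^2d_k .
\]
Choose an even integer $N_k$ and a number $a_k>0$ such that
\[
p_k:=\delta_k\ell_k/N_k\in[d_k\ell_k^{-3},2d_k\ell_k^{-3}],\qquad
N_ka_k^2=\ell_k^{-3/4}.
\]
When $k$ is fixed we omit it. For every $P>0$ and all large $k$,
\begin{equation}\label{eq:scales}
e^{-\ell^{-1/P}}\le d\le\ell^P,\qquad\ell^{1/P}\le\delta,\qquad
d\le a^2\le d\ell^{-5},\qquad a_{k+1}\le a_k/2 .
\end{equation}
We use these relations freely to absorb constants, by increasing $k_0$. For
example, $d^{3/2}\ell^{-P}=O(d\ell^3)$ for any fixed $P$, and
$d\ell^3=o(\nu)$.

Slab $k$ is the interval of labels $[\ell,(1+\delta)\ell]$. It is divided
by the points $z_i=\ell+ip$, $0\le i\le N$. Let $\Theta=0$ outside the
slabs, and
\[
\Theta(z)=(-1)^ia\min\Bigl\{1,\frac{z-z_i}w,\frac{z_{i+1}-z}w\Bigr\}
\qquad\text{for }z_i\le z\le z_{i+1}.
\]
For each $\alpha<1/2$ we have $\sum a_kw_k^{-\alpha}<\infty$, and so
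$\Theta\in C^\alpha$. Therefore
\begin{equation}\label{eq:omega}
\omega(\eps):=\sqrt\eps+\sup_{\abs{z-z'}\le\sqrt\eps}
\abs{\Theta(z)-\Theta(z')}^2\le C_\alpha\eps^\alpha,\qquad\eps\le1 .
\end{equation}

In \eqref{eq:data} we take $\vartheta(z,y)=\beta_k(y)\Theta(z)$ on slab
$k$, and $\vartheta=0$ outside the slabs. The functions
$\beta_k:\R\to[-1,1]$ are continuous. Until Section~\ref{sec:end} we assume
that, for some $K>k_0$,
\begin{equation}\label{eq:standing}
\beta_k\equiv1\quad\text{for }k>K,\qquad\omega(\eps)\le d_K\ell_K^3 .
\end{equation}
Thus $\sqrt\eps\le d_k\ell_k^3$ for all $k\le K$. No constant will depend
on $K$.

Let $\CB$ be the set of $y$ at which some $\beta_k$ differs from $1$. Write
$\Gamma=\Gamma_\Theta$ and $\Phi=\Phi_\Theta$. Then
$\Phi_\vartheta\le\Phi\le1$ and $\Phi(\ell_{k-1})\le d_k\ell_k^{-4}$.
Finally, set
\[
z^-=(1-\delta)\ell,\qquad z^+=(1+2\delta)\ell,\qquad\Lambda=2+2\kappa(r_+),
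\]
and define
\[
W_k(t)=\{x:z_k^-\le z(t,x)\le\Lambda\ell_k\},\qquad
m_k(t,y)=\int_{W_k(t)}\rho\,dx .
\]

\begin{lemma}\label{lem:apriori}
Let $k_0\le k\le K$, $t\le2\ell$ and $y\in\R$.
\begin{enumerate}[label=(\alph*)]
\item At labels $z\le\Lambda\ell$ we have
$\E\sup_s\abs{z(s,X_s)-z}^2\le Cd^2\ell^{-8}$.
\item $D(t,\Lambda\ell,y)\le Cd\ell^3$ and $m\le Cd\ell^{-4}$.
\item $\int_{W}e\,dx\le m+Cd\ell^3$, and $\E\abs S\le m+Cd\ell^3$ at every
point of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $A_0\le C\ell$ and $\ell_{k-1}=k\ell$. A path that starts at a
label $z\le k\ell/2$ ends beyond $\ell_{k-1}$ with probability at most
$C\eps/\ell^2$. So at such labels
\begin{equation}\label{eq:rough}
D\le\E\Phi(\zeta)\le Cd\ell^{-4}.
\end{equation}
Likewise, a path that starts at $z\le\Lambda\ell$ reaches $k\ell/2$ with
probability at most $C\eps/\ell^2$. Stop it there, and apply
Lemma~\ref{lem:path}(b) to $D$. This gives
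$\E A_0^2\le Cd^2\ell^{-8}+C\eps$, and (a) follows.

The characteristic through $(t,\Lambda\ell)$ starts at a label at least
$2\ell$. By \eqref{eq:char},
\[
V(t,\Lambda\ell,y)\le-\E\Phi_\vartheta(2\ell,\eta)+C\sqrt\eps .
\]
As $\Phi_\vartheta$ is constant in $z$ on $[2\ell,\ell_{k-1}]$,
\eqref{eq:DV} gives the first part of (b). For the second part,
$\rho\le-V_x$ and $V\le0$ give
$m\le-V(t,\Lambda\ell,y)\le\E\Phi(\zeta)$, and we use \eqref{eq:rough}.
Part (c) follows from (b) by integrating $D_x=e-\rho$, since $D,e\ge0$.
\end{proof}

\subsection{Confinement}
Without dependence on $y$, the displacement is negligible.

\begin{lemma}\label{lem:oneD}
If $\beta_k\equiv1$ for all $k$, then $D\le C\omega(\eps)$.
\end{lemma}
\begin{proof}
Here $Z$ does not depend on $y$, and $\CL Z=0$, $0\le Z_x\le C$. Hence
$\E(\zeta-Z)^2\le C\eps$. Since
$\abs{\Gamma'(z)-\Gamma'(z')}\le\sqrt\omega\,(1+\abs{z-z'}/\sqrt\eps)$,
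the function
\[
U=\Psi-\Gamma(Z)=\E\bigl[\Gamma(\zeta)-\Gamma(Z)-\Gamma'(Z)(\zeta-Z)\bigr]
\]
is bounded by $C\sqrt{\omega\eps}$. Let $h$ be a mollification of $\Gamma'$
at scale $\sqrt\eps$. Then $\abs h\le1$, $1-h\cdot\Gamma'\le\omega$ and
$\abs{h'}\le C\sqrt{\omega/\eps}$. Outside $[-1,2]$ we have
$h=\Gamma'=(1,0)$. Now
\[
D_x\le e\le R-u\cdot h(Z)=(1-h\cdot\Gamma')(Z)\,Z_x-U_x\cdot h(Z).
\]
Integrate from $x=-\infty$, where $D\le\E\Phi(\zeta)$ tends to zero, and
integrate the last term by parts.
\end{proof}

Fix $c_1\in(0,1/2)$ with $\kappa(r_-)<1/(1+c_1)$, and put
$T_k=(1+c_1)(1-2\delta_k)\ell_k$.

\begin{lemma}\label{lem:conf}
Let $k_0\le k\le K$, $t\le T_k$ and $\dist(y,\CB)\ge\delta_k$. Then
\begin{align}
D(t,z,y)&\le2\nu_k\qquad\text{for }z_k^-\le z\le z_k^+,\label{eq:conf1}\\
V(t,z_k^+,y)+\Phi(z_k^+)&\le3\nu_k .\label{eq:conf2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:DV}, and since $S\ge\Xi_0$, at the label $z^+$ we have
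\begin{equation}\label{eq:exit}
V+\Phi(z^+)\le D+C\eps(\delta\ell)^{-2}+\Prob(\eta\in\CB).
\end{equation}

We argue by downward induction, starting from \eqref{eq:conf2} for $k=K+1$.
If all $\beta_j\equiv1$, then \eqref{eq:exit} and Lemma~\ref{lem:oneD}
bound the left side of \eqref{eq:conf2} by
$Cd_K\ell_K^3\le\nu_{K+1}$. The actual data differ from these only where
$x\ge\ell_K/r_+$. We have $V=\int_{-\infty}^x(u_1-\bar r^\eps)\,dx'$, and
we evaluate it where $t,x\le C\ell_{K+1}$. By Lemma~\ref{lem:speed} the
change in $V$ is at most $Ce^{-c\ell_K/\eps}\le\nu_{K+1}$.

Now let $k\le K$, and assume \eqref{eq:conf2} for $k+1$. Fix $y_*$ with
$\dist(y_*,\CB)\ge\delta$, and put
\[
g(t,y)=2e^{C_0\gamma^2t-\gamma\delta/2}\cosh\gamma(y-y_*),\qquad
\gamma=\frac{\delta}{8C_0\ell}.
\]
Then $g(s,Y_s)$ is a supermartingale, and $g\ge1$ where
$\abs{y-y_*}\ge\delta/2$. So, for $t\le2\ell$,
\begin{equation}\label{eq:g}
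\Prob(\eta\in\CB)\le g(t,y),\qquad g(t,y_*)\le2e^{-c\delta^2/\ell}.
\end{equation}
In the three steps below, $t\le T_k$ and $y\in\R$ are arbitrary.

\emph{Step 1: the entrance of the slab.} We have $V+\Phi\le1$ everywhere.
Together with the induction hypothesis this gives
\[
V(t,z^+_{k+1},y)+\Phi(z^+_{k+1})\le3\nu_{k+1}+g(t,y)
\qquad\text{for }t\le T_{k+1}.
\]
By \eqref{eq:char}, this bound persists, up to $C\sqrt\eps$, at later times
on the ray through $(T_{k+1},z_{k+1}^+)$. For $t\le T_k$ that ray stays to
the left of $z^-$, because
\[
\frac{(1+2\delta_{k+1})(1-2\delta_k)}{1-2\delta_{k+1}}<1-\delta_k .
\]
As $V$ is non-increasing in $x$, the bound holds at $z^-$ for all
$t\le T_k$. At that label,
$\E\Phi(\zeta)\le\Phi(z_{k+1}^+)+\Prob(S>\delta\ell)$. By \eqref{eq:DV} and
Lemma~\ref{lem:apriori}(a),
\begin{equation}\label{eq:entrance}
D(t,z^-,y)\le\nu/4+g(t,y).
\end{equation}

\emph{Step 2: growth across the slab.} For $z=z(t,x)\in[z^-,z^+]$ let
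\[
U=\Psi-\Gamma(z)-\Gamma'(z)(Z-z).
\]
Since $\Gamma'\cdot\Gamma''=0$,
\begin{equation}\label{eq:Dx}
D_x\le e\le R-u\cdot\Gamma'(z)=-U_x\cdot\Gamma'(z).
\end{equation}
Moreover,
\[
U=\E\bigl[\Gamma(\zeta)-\Gamma(z)-\Gamma'(z)S\bigr]
+\E\bigl[\Gamma_\vartheta(\zeta,\eta)-\Gamma(\zeta)\bigr].
\]
The second term has modulus at most $g$, by \eqref{eq:g}. In the first
term, the event $\zeta>\ell_{k-1}$ contributes at most
$2\E S^2/\ell\le Cd^2\ell^{-9}$. On $(-\infty,\ell_{k-1}]$ we have
$\abs\Theta\le a$, and on $[z^-,z^+]$ we have $\abs{\Theta'}\le a/w$. With
$F(s)=\min\{\abs s,s^2/w\}$ we conclude that
\begin{align*}
\abs{U\cdot\Gamma'(z)}&\le2a^2\E\abs S+g+Cd^2\ell^{-9}\le g+Cd^2\ell^{-9}
&&\text{on }[z^-,z^+],\\
\abs U&\le2a\,\E F(S)+g+Cd^2\ell^{-9}&&\text{on the slab}.
\end{align*}
Integrate \eqref{eq:Dx} by parts. Using \eqref{eq:entrance} and
$\int_{z^-}^{z^+}\abs{\Gamma''}=2aN\le2\ell^{-3/4}d^{-1/2}$, we obtain
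\begin{equation}\label{eq:volterra}
D(t,z,y)\le\frac\nu2+\frac{g(t,y)}d
+2a\int_{z^-}^z\abs{\Theta'(z')}\,\E_{(t,z',y)}F(S)\,dz' .
\end{equation}

\emph{Step 3: closing the estimate.} Let
$B(z)=d^{-1}\exp(32a\int_{z^-}^z\abs{\Theta'})$. Over a distance $\ell^2$
the exponent changes by at most $C(\ell^{1/4}/\delta+a^2)$, so $B$ changes
at most by a factor $2$. Let $\mu\ge0$ be the least number such that
\[
D\le\nu+\mu B(z)g(t,y)\qquad\text{for }t\le T_k,\ z^-\le z\le z^+,\ y\in\R .
\]
It is finite, since $D\le1$ and $Bg$ is bounded away from zero.

Start a path at a label $z$ in the slab. Let $\tau$ be the first moment at
which $\abs{z(s,X_s)-z}\ge\ell^2$, or $2\mu B(z)g(s,Y_s)\ge\nu$, or $s=0$.
Before $\tau$ we have $D\le2\nu$, so $\E A_\tau^2\le8\nu^2$ by
Lemma~\ref{lem:path}(b). The first alternative has probability at most
$Cd^2\ell^{-12}$. If it does not occur, then $D\le4\mu B(z)g$ at time
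$\tau$. Hence
\[
\E(A_0-A_\tau)\le4\mu B(z)g(t,y)+Cd^2\ell^{-12}.
\]
We have $F(s+s')\le4s^2/w+2\abs{s'}$. Take $s=A_\tau+\Xi_0$ and
$s'=A_0-A_\tau$, and note that $\nu^2/w=\ell\nu$. This gives
\[
\E F(S)\le C\ell\nu+8\mu B(z)g(t,y).
\]
Insert this in \eqref{eq:volterra}. As
$a\int_{z^-}^{z^+}\abs{\Theta'}=2\ell^{-3/4}$, we find
\[
D\le\frac\nu2+C\ell^{1/4}\nu+\Bigl(1+\frac\mu2\Bigr)Bg .
\]
Therefore $\mu\le1+\mu/2$, that is, $\mu\le2$. At $y=y_*$, by \eqref{eq:g}
and \eqref{eq:scales},
\[
2Bg\le4d^{-1}\exp\bigl(64\ell^{-3/4}-c\delta^2/\ell\bigr)\le\nu .
\]
This proves \eqref{eq:conf1}, and \eqref{eq:exit} then gives
\eqref{eq:conf2}.
\end{proof}

\subsection{Amplification}
We now reverse the sign of $\Theta$ in slab $K$ on a narrow strip. Let
$\beta^K(y)$ be $-1$ for $\abs y\le\ell_K$, be $1$ for
$\abs y\ge\ell_K+\ell_K^5$, and be linear in between. In this subsection we
assume that
\begin{equation}\label{eq:seed}
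\beta_K(y)=\beta^K(y)\quad\text{and}\quad\beta_k(y)=1\ \ (k<K)
\qquad\text{for }\abs y\le2 .
\end{equation}
The position of the rows of the grid relative to $y=0$ plays no role. Let
\[
I_k=[(1+2\delta_k)\ell_k,(1+5\delta_k)\ell_k],\qquad
\langle\psi\rangle_k=\frac1{\abs{I_k}}\int_{I_k}\int_{\abs y\le5\delta_k}
\psi\,dy\,dt,
\]
and let $I_k'$ be the middle third of $I_k$. The first lemma shows that a
loss of modulus near one slab displaces the next.

\begin{lemma}\label{lem:trans}
Let $k_0\le k<K$, and suppose that $\langle m_{k+1}\rangle_{k+1}\ge d_{k+1}$.
Then there is a function $\tilde m(t,y)\ge0$ with
\[
\int_{\abs y\le\delta}\tilde m(t,y)\,dy\ge d_{k+1}/2\qquad\text{for }t\in I',
\]
and with the following property. For $t\in I'$, $\ell\le z\le z^+$ and
$y\in\R$ there is a random variable $A^*$ such that
\[
0\le A^*\le A_0,\qquad\E A^*\ge c\,\tilde m(t,y)-Cd\ell^3,\qquad
\E(A^*)^2\le C(d_{k+1}/\ell)^2 .
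\]
In particular, $D(t,z,y)\ge c\,\tilde m(t,y)-Cd\ell^3$.
\end{lemma}
\begin{proof}
Choose $t_0\in I_{k+1}$ at which the integral of $\rho$ over
$W_{k+1}(t_0)\times\{\abs y\le\delta/2\}$ is at least $d_{k+1}$. For
\eqref{eq:S}, enlarge this set to a union of cells. Let $\tilde\rho(t_0)$
be the restriction of $\rho(t_0)$ to this set, scaled down to have mass
$d_{k+1}$. For $t\ge t_0$ let $\tilde r=\bar r^\eps-\tilde\rho$ evolve by
the scalar method. By comparison, $0\le\tilde\rho\le\rho$. Put
\[
P=\int_x^\infty\tilde\rho\,dx',\qquad\tilde m=\int_\R\tilde\rho\,dx .
\]
Then $\CL_0\tilde m=0$. This gives the lower bound for the integral of
$\tilde m$. It also gives
\begin{equation}\label{eq:Pbound}
P\le\tilde m\le Cd_{k+1}t_0^{-1/2}\le Cd_{k+1}/\ell\qquad\text{for }t\ge2t_0 .
\end{equation}

Let $l=l_\varrho$ be tangent to $z$ along the ray $z=(1-7\delta_{k+1})t$.
Both $z^\eps+P$ and $l+\tilde m$ solve $\CL_0\psi+f(\psi_x)=0$. We claim
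that $z^\eps+P\ge l+\tilde m$ at time $t_0$. Where
$z\le(1-6\delta_{k+1})t_0$ we have $P=\tilde m$. Elsewhere
$z-l\ge c\,\delta_{k+1}^2\ell_{k+1}\ge\tilde m$, by
Lemma~\ref{lem:apriori}(b). The claim follows, and the inequality persists
for $t\ge t_0$. Hence $P\ge\tilde m-C\sqrt\eps$ on the ray, and by
monotonicity to the left of it. For $t\in I'$ this includes all labels
$z\le z^+$.

Next, $\CL P=f(\bar r^\eps)-f(\tilde r)-b\tilde\rho$. Since
$f(\bar r^\eps)-f(\tilde r)\ge\phi(\bar r^\eps)\tilde\rho\ge b\tilde\rho$,
we get
\[
0\le\CL P\le C\rho\le C_1\CL D .
\]
Define $A^*=C_1^{-1}\int_{2t_0}^t\CL P$. Then $0\le A^*\le A_0$, and the
second moment is bounded by \eqref{eq:Pbound} and
Lemma~\ref{lem:path}(b). Finally,
\[
C_1\E A^*=P(t,x,y)-\E P(2t_0,X_{2t_0},Y_{2t_0}).
\]
Outside an event of probability $C\eps/\ell^2$, the label of the path at
time $2t_0$ exceeds $\ell/2$. There $P\le Ce^{-c\ell/\eps}$ by
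Lemma~\ref{lem:speed}, because $t_0\le2\ell_{k+1}$ and $\tilde\rho(t_0)$ is
supported in $x\le C\ell_{k+1}$.
\end{proof}

\begin{lemma}\label{lem:amp}
Assume \eqref{eq:seed}. Then $\langle m_k\rangle_k\ge d_k$ for all
$k_0\le k\le K$.
\end{lemma}
\begin{proof}
Suppose not, and let $k$ be the largest index with $\langle m\rangle<d$.
Then either $k=K$, or Lemma~\ref{lem:trans} applies. Below, $t\in I'$ and
$\abs y\le5\delta$. A bar over a function of $(t,y)$ denotes its average
over $t\in I'$.

\emph{Step 1: measuring the displacement.} Let
$Q(z)=\int_\ell^z\sin\Theta\,dz'/\sin a$ on slab $k$, and $Q=0$ elsewhere.
This function is $1$-Lipschitz and non-negative. It vanishes at $z_i$ for
even $i$. For odd $i$ it takes its maximum $Q_*\in[p-2w,p]$ at $z_i$. Let
$x_i(t)$ be the point with label $z_i$, and let $\zeta_i=z_i+S_i$ be the
final label of the path from that point. Define
\[
J(t,y)=Q_*-\frac1{N\sin a}\sum_{i=0}^{N-1}(-1)^i\int_{x_i}^{x_{i+1}}u_2\,dx
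=Q_*+\frac1{N\sin a}\sum_{i=0}^N(-1)^in_i\Psi_2(x_i),
\]
where $n_0=n_N=1$, and $n_i=2$ otherwise.

Write $\beta=\beta_k(\eta)$ and $\iota(t,y)=\Prob(\abs\beta<1)$. By
\eqref{eq:seed},
\begin{equation}\label{eq:iota}
\int_{\abs y\le5\delta}p\,\iota\,dy\le Cp\,\ell^5\le Cd\ell^2 .
\end{equation}
The integral of $\sin\vartheta$ over each slab is zero. So, if
$\abs{S_i}\le\ell^2$, the second component of
$\Gamma_\vartheta(\zeta_i,\eta)$ is $O(ap)$, and it equals
$\beta Q(\zeta_i)\sin a$ when $\beta=\pm1$. Also
$\Prob(\abs{S_i}>\ell^2)/a=O(d\ell^3)$. Since
$(-1)^i(Q(\zeta_i)-Q(z_i))\ge0$, we obtain
\begin{equation}\label{eq:J}
J=Q_*\E(1-\beta)
+\frac1N\sum_{i=0}^Nn_i\,\E\bigl[\beta\abs{Q(\zeta_i)-Q(z_i)}\bigr]
+O(d\ell^3+p\iota).
\end{equation}
If $3\delta/2\le y\le4\delta$, then $\dist(y,\CB)\ge\delta$. Thus
$\Prob(\beta\ne1)\le2e^{-c\delta^2/\ell}$, and $\E\abs{S_i}\le3\nu$ by
Lemma~\ref{lem:conf}. Hence
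\begin{equation}\label{eq:Jsmall}
J\le C\nu\qquad\text{for }3\delta/2\le y\le4\delta .
\end{equation}

\emph{Step 2: $J$ is large near $y=0$.} We claim that
\begin{equation}\label{eq:Jlarge}
\int_{-\delta}^\delta\bar J\,dy\ge c\,d_{k+1}=c\,\ell^{1/8}d .
\end{equation}
If $k=K$, then $\int_{-\delta}^\delta\E(1-\beta)\,dy\ge2\ell$. By
\eqref{eq:iota}, \eqref{eq:J} and Lemma~\ref{lem:apriori}(c), the left side
of \eqref{eq:Jlarge} is at least $p\ell-Cd\ge d$.

If $k<K$, then $\beta=1$ outside an event of probability $2e^{-c/\ell}$.
For $0<i<N$ and $\abs{S_i}\le p/2$,
\[
\abs{Q(\zeta_i)-Q(z_i)}\ge\abs{S_i}-w\ge A^*-\abs{\Xi_0}-w .
\]
By Lemma~\ref{lem:apriori}(c), $\Prob(\abs{S_i}>p/2)\le C(m+d\ell^3)/p$.
Lemma~\ref{lem:trans} and the Cauchy--Schwarz inequality therefore give
\[
J\ge c\,\tilde m-C\,\frac{d_{k+1}}\ell\Bigl(\frac{m+d\ell^3}p\Bigr)^{1/2}-Cw .
\]
Average in $t$ and integrate in $y$. As $\langle m\rangle<d\le\ell^3p$, the
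two negative terms contribute at most
$C(\ell^{1/2}+\ell^{7/8})d_{k+1}$. This proves \eqref{eq:Jlarge}.

\emph{Step 3: $J$ varies slowly.} Let $q=\pi_2(u)/\sin a$. We first show
that $q$ is close to $\pm1$. From $u_2^2=r^2-u_1^2$ and $r=R-e$ we get
\[
\bigl|\abs{u_2}-R\sin a\bigr|\le\frac{\abs{u_2^2-R^2\sin^2a}}{R\sin a}
\le\frac{2\,(e+\abs{u_1-R\cos a})}{\sin a}.
\]
Together with \eqref{eq:pi} and $\abs{R-\bar r^\eps}\le e+\rho$, this gives
\[
\mathcal E:=\frac1N\int_{x_0}^{x_N}
\Bigl(\Bigl|\bar r^\eps q-\frac{u_2}{\sin a}\Bigr|
+\bar r^\eps\bigl|\abs q-1\bigr|\Bigr)dx
\le\frac C{Na^2}\int_{x_0}^{x_N}\bigl(\rho+e+\abs{u_1-R\cos a}\bigr)dx .
\]
We have $\abs{u_1-R\cos a}\le\CS^\eps(r_0\abs{\cos\vartheta-\cos a})$.
Apply \eqref{eq:rep} with $\psi_0=\int_\ell^z\abs{\cos\vartheta-\cos a}\,dz'$.
Replacing $\zeta_0,\zeta_N$ by $z_0,z_N$ costs at most $Cd^2\ell^{-9}$, by
Lemma~\ref{lem:apriori}(a). Hence
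\[
\int_{x_0}^{x_N}\abs{u_1-R\cos a}\,dx\le CNa^2(w+p\iota)+Cd^2\ell^{-9}.
\]
Since $Na^2=\ell^{-3/4}$, Lemma~\ref{lem:apriori}(c) and \eqref{eq:iota}
now yield
\begin{equation}\label{eq:Eps}
\int_{\abs y\le5\delta}\bar{\mathcal E}\,dy\le C\ell^{3/4}d .
\end{equation}

Choose $\sigma\in[\sqrt{\delta\ell},2\sqrt{\delta\ell}\,]$ to be a multiple
of $\sqrt\eps$. All real numbers $q,q'$ satisfy
\[
\abs{q-q'}\le\abs{q-q'}^2+\bigl|\abs q-1\bigr|+\bigl|\abs{q'}-1\bigr| .
\]
As $\bar r^\eps$ does not depend on $y$, it follows that
\[
\abs{J(y+\sigma)-J(y)}\le\mathcal E(y)+\mathcal E(y+\sigma)
+C\ell^{3/4}\int_{x_0}^{x_N}\abs{\pi(u(y+\sigma))-\pi(u(y))}^2dx .
\]
In Lemma~\ref{lem:entropy} let $\chi$ be a product of cutoff functions in
$t$, $z(t,x)$ and $y$. We take it equal to $1$ near
$I'\times[z_0,z_N]\times[-4\delta,4\delta]$, and supported well inside
$I\times[z^-,z^+]\times[-5\delta,5\delta]$. This set lies inside the fan,
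where $z$ is $C^2$. The norms of $\chi$ in the lemma are at most
$C/(\delta\ell)$, and so
\[
\iiint\chi\abs{\partial_y\pi(u)}^2\le C\langle m\rangle\le Cd .
\]
Since $\sigma^2\le C\abs{I'}$, this estimate and \eqref{eq:Eps} give
\begin{equation}\label{eq:Jslow}
\int_{-\delta}^{4\delta-\sigma}\abs{\bar J(y+\sigma)-\bar J(y)}\,dy
\le C\ell^{3/4}d .
\end{equation}

\emph{Step 4: conclusion.} At most $\ell^{-1/2}$ translations by $\sigma$
move $[-\delta,\delta]$ into $[3\delta/2,4\delta]$. Hence
\eqref{eq:Jsmall}, \eqref{eq:Jlarge} and \eqref{eq:Jslow} imply
\[
c\,\ell^{1/8}d\le C\nu+C\ell^{1/4}d .
\]
This is false when $k_0$ is large.
\end{proof}

\subsection{The main theorem}\label{sec:end}
We return to the original variable $y$, and combine infinitely many
disturbances in one initial datum.

\begin{theorem}\label{thm:main}
Assume \ref{A1} and \ref{A4}, let $\lambda$ be as in \ref{A2}, and let
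$n\ge2$. Let $0<r_-<r_+\le M$ and $r_0(x)=r_\pm$ for $\pm x>0$. Fix
$\alpha<1/2$. There is a function $\vartheta_0$ on $\R^2$, of class
$C^{\alpha'}$ for every $\alpha'<1/2$ and with arbitrarily small $C^\alpha$
norm, such that the data
\[
u_0=r_0\,(\cos\vartheta_0,\sin\vartheta_0,0,\dots,0)
\]
have the following property. There are sequences $\eps_j,\eps_j'\to0$, and
a compact set $\Omega\subset(0,1)\times\R^2$ on which the entropy solution
is Lipschitz, such that for both \eqref{eq:V} and \eqref{eq:S}:
\begin{enumerate}[label=(\alph*)]
\item no subsequence of $u^{\eps_j}$ converges in $L^1(\Omega)$;
\item no weak-$*$ limit point of $u^{\eps_j}$ is a weak solution of
\eqref{eq:system};
\item the sequences $u^{\eps_j}$ and $u^{\eps_j'}$ have no weak-$*$ limit
point in common.
\end{enumerate}
For \eqref{eq:V} we have in addition
\[
\liminf_{j\to\infty}\ \eps_j\iiint_\Omega\abs{\nabla u^{\eps_j}}^2\,dx\,dy\,dt>0 .
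\]
\end{theorem}
\begin{proof}
We may take $n=2$. Fix a large $k_0$. Quantities without an index now refer
to $k=k_0$.

\emph{The data.} Given integers $k_0<K_1<K_2<\cdots$, define $\eps_j$ by
$\omega(\eps_j)=d_{K_j}\ell_{K_j}^3$. Put
\[
\beta_{K_j}(y)=\beta^{K_j}\bigl(\dist(y/\sqrt{\eps_j},10\Z)\bigr),
\]
and $\beta_k\equiv1$ for all other $k$. Let
$\vartheta_0(x,y)=\vartheta(z(0,x),y)$.

Let $\alpha'<\alpha''<1/2$ and $K=K_j$. By \eqref{eq:omega},
$\eps_j\ge(d_K\ell_K^3/C_{\alpha''})^{1/\alpha''}$. Up to a constant, the
$C^{\alpha'}$ seminorm in $y$ of the part of $\vartheta_0$ in slab $K$ is
thus at most
\[
a_K\bigl(\ell_K^5\sqrt{\eps_j}\bigr)^{-\alpha'}
\le C'\,d_K^{\frac12-\frac{\alpha'}{2\alpha''}}\,\ell_K^{-7},
\]
where $C'$ depends on $\alpha''$. This is summable over $K$, as is
$a_kw_k^{-\alpha'}$. Hence $\vartheta_0\in C^{\alpha'}$, and its $C^\alpha$
norm tends to zero as $k_0\to\infty$.

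Let $u_0^{(j)}$ be the data obtained by resetting $\beta_{K_i}\equiv1$ for
$i>j$. They satisfy \eqref{eq:standing} with $K=K_j$ for every
$\eps\le\eps_j$. The corresponding set $\CB^{(j)}$ is a locally finite
union of intervals, and its measure in $[0,1]$ is at most $2\ell_{K_1}$. We
take $K_1$ so large that $\ell_{K_1}\le d\ell^3$. We then choose
$\eps_1',K_2,\eps_2',\dots$ in turn, so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item At least $1/(20\sqrt{\eps_j})$ points of $10\sqrt{\eps_j}\,\Z$ lie in
$[0,1]$ at distance more than $2\sqrt{\eps_j}$ from
$\CB^{(j-1)}\cup\{0,1\}$. We call them good centers.
\item $\eps_j'<\eps_j$, and the $\sqrt{\eps_j'}$-neighborhood of
$\CB^{(j)}$ has measure at most $3\ell_{K_1}$ in $[0,1]$.
\item For $\eps\in\{\eps_j,\eps_j'\}$ and $t\le1$, the approximations with
data $u_0$ and $u_0^{(j)}$ differ by at most $1/j$.
\end{enumerate}
Condition (i) holds if $K_j$ is large, and (ii) holds if $\eps_j'$ is
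small. Condition (iii) holds if $K_{j+1}$ is large, by
Lemma~\ref{lem:speed}, because $|u_0-u_0^{(j)}|\le2Ma_{K_{j+1}}$.

\emph{An observable.} Define
\[
\CD^\eps(y)=\frac1{\abs{I'}}\int_{I'}\int_{z^+\le z(t,x)\le\Lambda\ell}
(\bar r-u_1^\eps)(t,x,y+t)\,dx\,dt .
\]
Consider first the data $u_0^{(j)}$, with $\eps\le\eps_j$. Up to
$O(\sqrt\eps)$, the inner integral is the difference of the values of $V$
at $z^+$ and at $\Lambda\ell$. At both labels,
$\E\Phi_\vartheta(\zeta,\eta)=\E\Phi_\vartheta(2\ell,\eta)+O(d\ell^3)$. By
\eqref{eq:DV} and Lemma~\ref{lem:apriori}(b), the inner integral is
therefore
\[
D(t,z^+,y/\sqrt\eps)+O(d\ell^3).
\]
Thus $\CD^\eps\ge-Cd\ell^3$ everywhere. By Lemma~\ref{lem:conf},
\begin{equation}\label{eq:obs1}
\CD^\eps(y)\le3\nu\qquad\text{if }\dist(y,\CB^{(j)})\ge\delta\sqrt\eps .
\end{equation}
For $\eps=\eps_j$, condition \eqref{eq:seed} holds around every good center
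$y_c$. Lemmas~\ref{lem:amp} and \ref{lem:trans} give
\begin{equation}\label{eq:obs2}
\int_{\abs{y-y_c}\le\delta\sqrt{\eps_j}}\CD^{\eps_j}\,dy
\ge c\,\ell^{1/8}d\,\sqrt{\eps_j}.
\end{equation}
On the translate of this interval by $\sqrt{\eps_j}$ we have
\eqref{eq:obs1}. Recall that $\nu=\ell^2d$.

Now sum over the good centers, and use (i)--(iii). For the data $u_0$ and
large $j$ we find
\begin{gather}
\int_0^1\CD^{\eps_j}\,dy\ge c\,\ell^{1/8}d\ge5\nu,\qquad
\int_0^1\CD^{\eps_j'}\,dy\le4\nu,\label{eq:two}\\
\int_0^1\abs{\CD^{\eps_j}(y+\sqrt{\eps_j})-\CD^{\eps_j}(y)}\,dy
\ge c\,\ell^{1/8}d .\label{eq:osc}
\end{gather}

\emph{Conclusion.} The quantity $\int_0^1\CD^\eps\,dy$ passes to weak-$*$
limits, so \eqref{eq:two} proves (c).

Let $\Omega$ be a compact neighborhood of the set of points $(t,x,y+t)$
with $t\in I'$, $z^+\le z\le\Lambda\ell$ and $0\le y\le1$. Choose it inside
\[
O=\{0<t<1,\ z(t,x)>(1+\delta)\ell\}.
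\]
The entropy solution is $\bar r\,(\cos\vartheta,\sin\vartheta)$, with
$\vartheta$ evaluated at $(z(t,x),y-t)$. It equals $(\bar r,0)$ in $O$, so
it is Lipschitz on $\Omega$. By \eqref{eq:osc}, translation by
$\sqrt{\eps_j}$ in $y$ changes $u_1^{\eps_j}$ by at least a fixed amount in
$L^1$ of a compact subset of the interior of $\Omega$. So no subsequence of
$u_1^{\eps_j}$ converges in $L^1(\Omega)$, which proves (a). For
\eqref{eq:V} it also follows that
$\sqrt{\eps_j}\iiint_\Omega|\partial_yu^{\eps_j}|$ is bounded away from
zero. The Cauchy--Schwarz inequality gives the last assertion of the
theorem.

It remains to prove (b). The function $\Phi_\vartheta$ is constant in $z$
for $z\ge(1+\delta)\ell$, and $\zeta\ge z+\Xi_0$. Hence the non-negative
function $R-u_1^\eps=\partial_x\E\Phi_\vartheta(\zeta,\eta)$ tends to zero
in $L^1_\loc(O)$. So do $r-u_1^\eps$ and $u_2^\eps$.

Suppose that a subsequence of $u^{\eps_j}$ converges weak-$*$ to a weak
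solution $u^*$. We may assume that $u_1^{\eps_j}\phi(\abs{u^{\eps_j}})$
converges weak-$*$ to some $F^*$. Then $F^*-u_1^*\phi(\abs{u^*})$ has zero
$x$-derivative. It vanishes for large $x$ by Lemma~\ref{lem:speed}, and
hence everywhere. In $O$ this says that $f(u_1^{\eps_j})$ converges weakly
to $f(u_1^*)$. Since $f$ is strictly convex, $u_1^{\eps_j}$ converges
strongly in $L^1(\Omega)$. We have just seen that this is impossible.
\end{proof}

\begin{remark}
The direction in Theorem~\ref{thm:main} has finite $p$-variation in $x$ for
every $p>2$. So Theorem~\ref{thm:conv} is sharp both in the H\"older scale
and in the scale of $p$-variation. By (a), the sequence $u^{\eps_j}$
generates a non-atomic Young measure from fixed data. This is the behavior
observed numerically for the Euler equations in \cite{FKMT}.
\end{remark}

\begin{remark}
For vanishing viscosity, Theorem~\ref{thm:main} extends to
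\eqref{eq:general} in any dimension at least two, whenever there are
orthonormal vectors $\xi_1,\xi_2$ such that $\xi_2\cdot\mathbf g$ is
constant and $\phi=\xi_1\cdot\mathbf g$ satisfies \ref{A1} and \ref{A4}.
Indeed, solutions that depend only on these two coordinates solve
\eqref{eq:V} in a moving frame. An example is
$u_t+\sum_i(\abs u^2u)_{x_i}=0$. Our arguments do not treat fluxes
$\mathbf g$ whose range lies in no affine hyperplane, and they leave open
whether convergence can fail for \eqref{eq:general} with small $BV$ data.
\end{remark}

\end{document}
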